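\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{thrmx}{Theorem}
\renewcommand{\thethrmx}{\Alph{thrmx}}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{rmk}[thrm]{Remark}
\newtheorem{ques}[thrm]{Question}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\OG}{OG}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}

\title{Barth--Lefschetz theorems for cumbersome subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

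\begin{document}

\begin{abstract}
A subvariety of a rational homogeneous space is cumbersome if all Schubert coefficients of its class are positive. We prove that a normal cumbersome subvariety $Y$ of a Grassmannian $X$ has the Picard group of $X$ as soon as $2\dim Y\geq \dim X+2$. The same holds on every compact Hermitian symmetric space except the quadrics $Q^{4j+2}$ with $j\geq1$, $\LG(3,6)$, $\LG(4,8)$ and the spinor tenfold, where it fails. For smooth $Y$ we also obtain Barth's theorem in all odd degrees.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Unless another field is indicated, varieties are irreducible and defined over $\CC$. Subvarieties are closed.

\subsection{Motivation}
Let $Y\subset\PP^N$ be a smooth subvariety of dimension $n$. By the theorems of Barth and Larsen \cite{Bar70,Lar73}, $Y$ has the cohomology of $\PP^N$ in degrees at most $2n-N$. In particular, $\Pic(Y)$ is generated by the hyperplane class when $2n\geq N+2$.

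Sommese \cite{Som82} extended these results to homogeneous spaces, in a much shorter range. For example, on the Grassmannian $\Gr(k,m)$, of dimension $N=k(m-k)$, his theorem determines $\Pic(Y)$ when $2n\geq 2N-m+3$. Some loss is unavoidable: the lines on a smooth quadric in $\PP^5$ form a fivefold of Picard number two in the eightfold $\Gr(2,6)$.

Fulton and Lazarsfeld suggested that such losses have a numerical origin. Debarre \cite{Deb96} confirmed this for connectedness theorems on Grassmannians and on products of projective spaces, and singled out the following condition.

\begin{defn}
A subvariety $Y$ of a rational homogeneous space $X$ is \emph{cumbersome} if $[Y]\cdot[V]>0$ for every Schubert variety $V$ of complementary dimension.
\end{defn}

The words \emph{encombrante} and \emph{bulky} are also used. All subvarieties of $\PP^N$ are cumbersome. This leads to the following question, which goes back to \cite{Deb96} and, for Picard groups, to Arrondo--Caravantes \cite{AC09}.

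\begin{ques}\label{ques}
Let $X$ be a Grassmannian, or more generally a rational homogeneous space, of dimension $N$. Let $Y\subset X$ be a smooth cumbersome subvariety of dimension $n$. Do the following statements hold?
\begin{description}
\item[(Pic)] If $2n\geq N+2$, then $\Pic(X)\to\Pic(Y)$ is an isomorphism.
\item[(Coh)] If $k\leq 2n-N$, then $H^k(X,\QQ)\to H^k(Y,\QQ)$ is an isomorphism.
\end{description}
\end{ques}

For Grassmannians of lines, (Pic) is known up to finite index:

\begin{thrm}[see Theorem 2.1 of \cite{AC09}]\label{AC}
If $Y\subset\Gr(2,m)$ is smooth and cumbersome of dimension at least $m-1$, then $\Pic(Y)\cong\ZZ$.
\end{thrm}

The same paper treats $\PP^m\times\PP^m$. Its method is to derive a quadratic relation from the self-intersection formula, and to write this relation as a sum of Hodge index expressions and squares. The decomposition is found by hand in each case, and its existence on the other Grassmannians is left open. Perrin \cite{Per07,Per09} obtained results of this kind for further spaces of Picard number one, including isotropic Grassmannians of lines and some adjoint and coadjoint varieties. Laterveer \cite{Lat16} proved related Barth-type statements using the bigness of cycle classes.

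\subsection{The main results}
By a \emph{Hermitian symmetric space} we mean one of compact type. It is a product of Grassmannians, Lagrangian Grassmannians $\LG(k,2k)$, spinor varieties $\OG(k,2k)$, smooth quadrics $Q^k$, and copies of $E_6/P_1$ and $E_7/P_7$.

\begin{defn}
A Hermitian symmetric space is \emph{special} if it is isomorphic to one of
\[
Q^{4j+2}\ (j\geq1),\qquad \LG(3,6),\qquad \LG(4,8),\qquad \OG(5,10).
\]
\end{defn}

We write $N^1(Y)_\QQ$ for the space of $\QQ$-line bundles on $Y$ modulo numerical equivalence. Our first result decides (Pic) on every Hermitian symmetric space, and it allows $Y$ to be singular.

\begin{thrmx}\label{thmA}
Let $X$ be a Hermitian symmetric space of dimension $N$, and let $Y\subset X$ be a cumbersome subvariety of dimension $n$ with $2n\geq N+2$. If $2n=N+2$, assume that $X$ is not special. Then:
\begin{enumerate}
\item the restriction $N^1(X)_\QQ\to N^1(Y)_\QQ$ is an isomorphism;
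\item if $Y$ is normal, the restriction $\Pic(X)\to\Pic(Y)$ is an isomorphism.
\end{enumerate}
Conversely, every special $X$ contains a smooth cumbersome subvariety of dimension $N/2+1$ and Picard number two.
\end{thrmx}

The second result concerns (Coh).

\begin{thrmx}\label{thmB}
Let $X$ be any rational homogeneous space of dimension $N$, and let $Y\subset X$ be a smooth cumbersome subvariety of dimension $n$. Then $H^{i,j}(Y)=0$ whenever $i\neq j$ and $i+j\leq 2n-N$.
\end{thrmx}

No product of Grassmannians is special. With the exponential sequence we get:

\begin{cor}
Let $X$ be a Grassmannian or a product of Grassmannians. Then \emph{(Pic)} holds, and \emph{(Coh)} holds for $k=2$, even with integer coefficients, and for all odd $k$.
\end{cor}

\begin{rmk}
The bound $2n\geq N+2$ cannot be lowered in general, as the Segre variety $\PP^1\times\PP^{n-1}\subset\PP^{2n-1}$ shows. We do not settle (Coh) in even degrees $k\geq4$. There Theorem \ref{thmB} says only that $H^k(Y,\QQ)$ consists of Hodge classes.
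\end{rmk}

The proof of Theorem \ref{thmA} starts from the quadratic relation of \cite{AC09}, in the following form: for a line bundle $L$ on $Y$, the class of the diagonal of $X$ annihilates $c_1(L\boxtimes L^{-1})$. The kernel of such a Lefschetz operator is often controlled by Hodge--Riemann relations on subvarieties, see \cite{dCM02,HSX23} for free line bundles. We use the surfaces given by the Schubert decomposition of the diagonal. As in Zariski's lemma on fibres, we correct the class by solving a Laplace equation on their incidence graph. The resulting error term is a sum of squares. Its vanishing is a combinatorial condition, and the special spaces are those on which this condition has an extra solution.

Section \ref{sec poset} contains the Schubert calculus and the combinatorics. The sum of squares is established in Section \ref{sec hodge}. Section \ref{sec degen} provides the passage from rational to integer coefficients, and Section \ref{sec proof} completes the proofs.

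\section{Schubert calculus on Hermitian symmetric spaces}\label{sec poset}

In Sections \ref{sec poset}--\ref{sec degen}, $X=G/P$ is a Hermitian symmetric space of dimension $N$. The group $G$ is semisimple and simply connected, and $T\subset B\subset P$ are a maximal torus and a Borel subgroup. We denote by $H_j$ the pullbacks of the ample generators of the Picard groups of the irreducible factors. They form a basis of $\Pic(X)$, and $H=\sum H_j$ is very ample.

We recall some standard facts, see \cite{Pro84,Ste96,TY09,BL03}. There is a poset $\cP$ with $N$ elements, called \emph{boxes}, whose connected components $\cP_j$ correspond to the factors of $X$. It has the following properties.
\begin{enumerate}
\item[(S1)] The Schubert varieties $X_\lambda=\overline{Bw_\lambda P/P}$ are indexed by the order ideals $\lambda\subset\cP$. They are normal, $\dim X_\lambda=|\lambda|$, and $X_\lambda\cap X_\mu=X_{\lambda\cap\mu}$.
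\item[(S2)] Each box $b$ carries a simple reflection $s_b$, with $w_\lambda=s_bw_{\lambda-b}$ whenever $b$ is maximal in $\lambda$. Incomparable boxes carry distinct commuting reflections.
\item[(S3)] (Chevalley formula.) Let $\theta_{\lambda,j}$ be the $T$-eigensection of $H_j$ that does not vanish at $w_\lambda P$. Its divisor on $X_\lambda$ is $\sum m_bX_{\lambda-b}$, where $b$ runs over the maximal boxes of $\lambda$ lying in $\cP_j$. The number $m_b\in\{1,2\}$ depends only on $b$.
\item[(S4)] There is an order-reversing involution $\iota$ of $\cP$, preserving each $\cP_j$ and the numbers $m_b$, such that the opposite Schubert variety $X^\lambda$ is a translate of $X_{\lambda^\vee}$, where $\lambda^\vee=\cP\setminus\iota(\lambda)$. The diagonal has class $\sum_\lambda[X_\lambda\times X^\lambda]$.
\end{enumerate}
For irreducible $X$, the poset $\cP$ is a subset of $\ZZ^2$ with the product order. The table lists the columns occupied by its successive rows.

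\begin{center}
\begin{tabular}{|l|l|}
\hline
$\Gr(k,k+l)$, $k\leq l$ & $[1,l]$, repeated $k$ times\\
$\LG(k,2k)$, $\OG(k+1,2k+2)$ & $[1,k],[2,k],\dots,[k,k]$\\
$Q^{2l+1}$, $l\geq 1$ & $[1,2l+1]$\\
$Q^{2l}$, $l\geq2$ & $[1,l],[l-1,2l-2]$\\
$E_6/P_1$ & $[1,5],[3,5],[4,6],[4,8]$\\
$E_7/P_7$ & $[1,6],[4,6],[5,7],[5,9],[5,9],[8,9],\{9\},\{9\},\{9\}$\\
\hline
\end{tabular}
\end{center}

We have $m_b=2$ exactly for the off-diagonal boxes of $\LG(k,2k)$ and for the middle box of $Q^{2l+1}$. For Grassmannians and for $E_6/P_1$, the involution $\iota$ is the rotation by $180$ degrees. We write $\dn b=\{c: c\leq b\}$ and $\up b=\{c:c\geq b\}$.

\begin{lem}\label{transversal}
Let $b\neq c$ be maximal boxes of $\lambda$, and let $\mu=\lambda-b-c$. Along the open cell $C_\mu$ of $X_\mu$, the variety $X_\lambda$ is smooth and the divisors $X_{\lambda-b}$, $X_{\lambda-c}$ cross transversally.
\end{lem}

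\begin{proof}
Let $R$ be the parabolic subgroup generated by $B,s_b,s_c$. By (S2), $R/B\cong\PP^1\times\PP^1$, and the map $R\times^BC_\mu\to X_\lambda$ sends the four cells of the source isomorphically onto the cells indexed by $\mu,\mu+b,\mu+c,\lambda$. Their union is open in the normal variety $X_\lambda$. By Zariski's main theorem the map is an open immersion. On this open set the two divisors are the preimages of two transversal lines in $\PP^1\times\PP^1$.
\end{proof}

\begin{lem}\label{levels}
In a finite poset with more than $t\geq0$ elements, the ideals of sizes $t$ and $t+1$ form a connected graph under inclusion.
\end{lem}

\begin{proof}
Let $\mu\neq\mu'$ have size $t$. Add to $\mu$ a minimal element of $\mu'\setminus\mu$, then remove a maximal element of $\mu\setminus\mu'$. Both steps give ideals, and the result is closer to $\mu'$. Finally, every ideal of size $t+1$ contains one of size $t$.
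\end{proof}

\begin{defn}
A \emph{square} consists of four boxes $b=(i,j)$, $c=(i,j+1)$, $c'=(i+1,j)$, $d=(i+1,j+1)$ in one component of $\cP$. Its \emph{sides} are $c$ and $c'$, and its \emph{height} is $|\dn d|$. It is \emph{separating} if $\cP=\up b\cup\dn d$.
\end{defn}

\begin{lem}\label{squares}
\begin{enumerate}
\item The heights of two separating squares never differ by exactly one.
\item If $X$ is not special, then $\iota$ exchanges the sides of every separating square of height $N/2+2$.
\end{enumerate}
\end{lem}

\begin{proof}
There is no separating square if $\cP$ is disconnected or is a chain. In the other cases, a square is separating if and only if there is no box $(i',j')$ with $i'<i$, $j'>j+1$, and none with $i'>i+1$, $j'<j$. We go through the table.

For a $k\times l$ rectangle with $3\leq k\leq l$, the separating squares have heights $4$ and $N$, and neither is $N/2+2$. For a $2\times l$ rectangle the heights are $4,6,\dots,2l$. The squares of $E_6/P_1$ have heights $6,8,10,12,14$. In these last two cases a square of height $N/2+2$ is central, so the rotation exchanges its sides.

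The squares of $E_7/P_7$ have heights $7,9,11,13,15,15,18,20,22,24$, and $N=27$ is odd.

For the staircase with $k\geq3$ rows, the condition says that $j\leq i+2$, and that $i=1$ or $j+1=k$. So the heights lie in $\{5,7,N-3,N-1\}$, where $N=k(k+1)/2$. No two of these are consecutive. One of them equals $N/2+2$ only if $k=3$ or $k=4$. These spaces are special, since $\OG(4,8)\cong Q^6$.

The quadric $Q^{2l}$ has a single square, of height $l+2$. By (S4), $\iota$ exchanges its sides exactly when a linear space $\PP^l\subset Q^{2l}$ has self-intersection one. This means that $l$ is even.
\end{proof}

Now fix integers $p,q\geq2$ with $p+q=N+2$. Let $\Gamma_p$ be the graph whose vertices are the ideals of sizes $p-2,p-1,p$, and whose edges are the pairs $(\tau,\tau+b)$. It is connected by Lemma \ref{levels}. We call $b$ the \emph{label} of this edge, and we call a box \emph{active} if it is the label of some edge. A box $b$ can be added to an ideal $\tau$ exactly when
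\begin{equation}\label{addable}
\dn b\setminus\{b\}\subset\tau\subset\cP\setminus\up b.
\end{equation}
Hence $b$ is active if and only if $|\dn b|\leq p$ and $|\up b|\leq q$.

\begin{lem}\label{active}
The active boxes on a maximal chain of $\cP_j$ form a nonempty segment. Moreover, $\cP_j$ contains an active box $b$ with $m_b=1$.
\end{lem}

\begin{proof}
Let $b$ be the last box of the chain with $|\dn b|\leq p$. If it has a successor $b'$, then $\up b\cap\dn b'=\{b,b'\}$, so
\[
|\up b|\leq N+2-(p+1)=q-1 .
\]
This also holds if $b$ has no successor. So $b$ is active. The active boxes form a segment because $|\dn b|$ and $|\up b|$ are monotone along the chain.

For the second claim we need only consider odd quadrics and Lagrangian Grassmannians. For the latter, take the chain $(1,1),(1,2),(2,2),(2,3),\dots$. In both cases, if the box $b$ above has $m_b=2$, then its predecessor $c$ has $m_c=1$ and $|\up c|=|\up b|+1\leq q$. So $c$ is active.
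\end{proof}

\begin{prop}\label{rigidity}
Let $x$ be a function on the edges of $\Gamma_p$. Assume that for all ideals $\mu\subset\lambda=\mu+b+c$ with $|\lambda|=p$,
\begin{equation}\label{flat}
\begin{aligned}
x(\mu,\mu+b)&=x(\mu+c,\lambda)&&\text{if $b,c$ are incomparable},\\
x(\mu,\mu+b)&=x(\mu+b,\lambda)&&\text{if $b<c$}.
\end{aligned}
\end{equation}
Then the value of $x$ on an edge depends only on its label $b$; denote it by $x_b$. Assume further that $x_c=x_{c'}$ for the sides $c,c'$ of every separating square of height $p+1$. Then $x_b$ depends only on the component of $\cP$ containing $b$.
\end{prop}

\begin{proof}
By (\ref{addable}), the ideals to which $b$ can be added correspond to the ideals of the poset of boxes incomparable to $b$. The edges labelled $b$ correspond to those of two consecutive sizes. If only one of the two sizes occurs, there is a single such edge. Otherwise Lemma \ref{levels} and the first equation in (\ref{flat}) show that $x$ is constant on these edges.

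Suppose that $c$ covers $b$ and that both are active. Since $|\dn c|-2\leq p-2\leq N-|\up b|$, there is an ideal $\mu$ of size $p-2$ with
\[
\dn c\setminus\{b,c\}\subset\mu\subset\cP\setminus\up b .
\]
Then $\mu+b$ and $\mu+b+c$ are ideals, and the second equation gives $x_b=x_c$. By Lemma \ref{active}, $x$ therefore has one well-defined value on each maximal chain.

Maximal chains of $\cP_j$ are lattice paths. Any two are related by moves that replace one side of a square by the other. Consider such a move across a square $b,c,c',d$. If the two chains share an active box, they have the same value. If not, their only active boxes are $c$ and $c'$. As $b$ and $d$ are not active, $|\up b|\geq q+1$ and $|\dn d|\geq p+1$. Hence
\[
|\up b\cup\dn d|\geq(q+1)+(p+1)-4=N .
\]
So the square is separating of height $p+1$, and the two values agree by assumption.
\end{proof}

\section{A Hodge index theorem for the diagonal}\label{sec hodge}

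We keep the integers $p,q\geq 2$ with $p+q=N+2$. In this section $\mu,\nu,\lambda$ always denote ideals of sizes $p-2,p-1,p$ respectively. We omit pullbacks of classes on $X$ from the notation.

Let $Y$ be a normal projective variety of dimension $q$, and let $f:Y\to X$ be a finite morphism with cumbersome image. The map
\begin{equation}\label{action}
Y\times G\to X,\qquad (y,g)\mapsto g^{-1}f(y),
\end{equation}
is Zariski locally trivial. Its fibre is a principal $P$-bundle over $Y$, hence a normal variety. For an ideal $\tau$, take the preimage of $X_\tau$, and let $Y_\tau$ be its fibre over the generic point of $G$. If $|\tau|\geq p-2$, then $Y_\tau$ is nonempty because $f(Y)$ is cumbersome. It is then a normal integral projective scheme of dimension $|\tau|-p+2$ over the field $\CC(G)$, and it represents $f^*[X_\tau]\cap[Y]$. It need not be geometrically irreducible.

All degrees are taken over $\CC(G)$. Put $y_\mu=\deg Y_\mu>0$. On the normal surface $Y_\lambda$ we use Mumford's intersection pairing for Weil $\QQ$-divisors, defined by numerical pullback to a resolution. It satisfies the Hodge index theorem: $D\cdot H=0$ implies $D^2\leq0$.

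\begin{lem}\label{selfint}
Let $D=\sum_b t_bm_bY_{\lambda-b}$, where $b$ runs over the maximal boxes of $\lambda$ and $t_b\in\QQ$. Then on $Y_\lambda$,
\[
D^2=\sum_{b\neq c}t_bt_c\,m_bm_c\,y_{\lambda-b-c}+\sum_{c<b}t_b^2\,m_bm_c\,y_{\lambda-b-c}.
\]
The first sum is over ordered pairs of maximal boxes of $\lambda$. In the second, $b$ is maximal in $\lambda$ and $c$ is maximal in $\lambda-b$.
\end{lem}

\begin{proof}
Put $E_b=m_bY_{\lambda-b}$. The map (\ref{action}) is smooth at the generic point of the preimage of each Schubert variety. So Lemma \ref{transversal} gives $E_b\cdot E_c=m_bm_cy_{\lambda-b-c}$ for $b\neq c$. Likewise (S3) gives $\sum_bE_b\sim H$ and
\[
E_b\cdot H=\sum_{c\text{ maximal in }\lambda-b}m_bm_c\,y_{\lambda-b-c}.
\]
Each $c$ in this sum is either maximal in $\lambda$ or smaller than $b$. Subtracting the terms $E_b\cdot E_c$ leaves $E_b^2=\sum_{c<b}m_bm_cy_{\lambda-b-c}$.
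\end{proof}

Similarly, let $Z$ be a normal projective variety of dimension $p$, with a finite morphism to $X$ whose image is cumbersome. The opposite Schubert varieties give surfaces $Z^\mu$, curves $Z^\nu$, and points $Z^\lambda$ of degrees $z_\lambda>0$. By (S4), Lemma \ref{selfint} applies to them with the order of $\cP$ reversed.

\begin{thrm}\label{pair}
Let $Y$ and $Z$ be as above. Let $L$ and $M$ be line bundles on $Y$ and $Z$ whose pullbacks to $Y\times_XZ$ are isomorphic. Assume one of the following:
\begin{enumerate}
\item[(a)] no separating square has height $p+1$;
\item[(b)] $Y=Z$ over $X$, $L=M$, and $\iota$ exchanges the sides of every separating square of height $p+1$.
\end{enumerate}
Then there is $A\in\Pic(X)\otimes\QQ$ such that, on $Y$,
\[
(L-A)\cdot H^{q-1}=(L-A)^2\cdot H^{q-2}=0 .
\]
\end{thrm}

\begin{proof}
Write
\[
\ell_\nu=L\cdot Y_\nu,\qquad h_\nu=H\cdot Y_\nu>0,\qquad \ell^\nu=M\cdot Z^\nu,\qquad h^\nu=H\cdot Z^\nu>0 .
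\]

\textbf{Step 1.} We first derive two relations. On $Y\times Z$ let $u=c_1(L\boxtimes M^{-1})$. The pullback of the diagonal class of $X$ is represented by a $2$-cycle supported on $Y\times_XZ$, so its product with $u$ is zero. Multiply this by $u$, and expand the diagonal by (S4). We get
\begin{equation}\label{quadratic}
\sum_\lambda z_\lambda(L^2)_{Y_\lambda}-2\sum_\nu\ell_\nu\ell^\nu+\sum_\mu y_\mu(M^2)_{Z^\mu}=0 .
\end{equation}
Multiplying by $c_1(H\boxtimes H)$ instead, we find that the following function on the vertices of $\Gamma_p$ has sum zero:
\[
e(\lambda)=z_\lambda(L\cdot H)_{Y_\lambda},\qquad e(\nu)=\ell_\nu h^\nu-\ell^\nu h_\nu,\qquad e(\mu)=-y_\mu(M\cdot H)_{Z^\mu}.
\]

\textbf{Step 2.} Next we correct $L$ and $M$ to primitive classes. Give an edge of $\Gamma_p$ with label $b$ the positive weight
\[
\kappa(\mu,\nu)=m_by_\mu h^\nu\qquad\text{or}\qquad\kappa(\nu,\lambda)=m_bh_\nu z_\lambda ,
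\]
and regard $\kappa$ as symmetric in its arguments. The Laplacian of a connected graph with positive weights maps onto the functions of sum zero. So there is a $\QQ$-valued function $\psi$ on the vertices with
\begin{equation}\label{laplace}
\sum_{\tau'\text{ adjacent to }\tau}\kappa(\tau,\tau')\big(\psi(\tau)-\psi(\tau')\big)=e(\tau)
\end{equation}
for every vertex $\tau$. In case (b), the involution $\tau\mapsto\tau^\vee$ preserves the weighted graph and changes the sign of $e$. Replacing $\psi(\tau)$ by $\frac12(\psi(\tau)-\psi(\tau^\vee))$, we may then assume that $\psi(\tau^\vee)=-\psi(\tau)$.

Set $x(\tau,\tau+b)=\psi(\tau+b)-\psi(\tau)$, and define
\begin{align*}
D_\lambda&=\sum_b x(\lambda-b,\lambda)\,m_bY_{\lambda-b},&
D^\mu&=\sum_b x(\mu,\mu+b)\,m_bZ^{\mu+b},\\
\delta_\nu&=\sum_b x(\nu-b,\nu)\,m_by_{\nu-b},&
\delta^\nu&=\sum_b x(\nu,\nu+b)\,m_bz_{\nu+b}.
\end{align*}
Here $D_\lambda$ is a divisor on $Y_\lambda$ and $D^\mu$ is a divisor on $Z^\mu$. At the three kinds of vertices, equation (\ref{laplace}) reads
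\begin{equation}\label{primitive}
(L-D_\lambda)\cdot H=0,\qquad(\ell_\nu-\delta_\nu)h^\nu=(\ell^\nu-\delta^\nu)h_\nu,\qquad(M-D^\mu)\cdot H=0 .
\end{equation}
By the Hodge index theorem and the middle equation, every term of
\[
\Sigma=\sum_\lambda z_\lambda(L-D_\lambda)^2-2\sum_\nu(\ell_\nu-\delta_\nu)(\ell^\nu-\delta^\nu)+\sum_\mu y_\mu(M-D^\mu)^2
\]
is nonpositive.

\textbf{Step 3.} We show that $\Sigma$ is also a sum of squares. Expand it as a polynomial in $x$. The constant term vanishes by (\ref{quadratic}). The linear terms cancel, because
\[
\sum_\lambda z_\lambda\,L\cdot D_\lambda=\sum_\nu\ell_\nu\delta^\nu,\qquad\sum_\mu y_\mu\,M\cdot D^\mu=\sum_\nu\ell^\nu\delta_\nu .
\]
By Lemma \ref{selfint}, what remains is
\[
\Sigma=\sum_\lambda z_\lambda D_\lambda^2-2\sum_\nu\delta_\nu\delta^\nu+\sum_\mu y_\mu(D^\mu)^2
=\sum_{\mu\subset\lambda}m_bm_c\,y_\mu z_\lambda\,r_{\mu\lambda},
\]
where $\lambda\setminus\mu=\{b,c\}$ and $r_{\mu\lambda}$ is as follows.

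If $b<c$, there is one ideal $\nu$ between $\mu$ and $\lambda$, and
\[
r_{\mu\lambda}=\big(x(\nu,\lambda)-x(\mu,\nu)\big)^2 .
\]
If $b,c$ are incomparable, put
\[
x_1=x(\mu,\mu+b),\quad x_2=x(\mu,\mu+c),\quad x_3=x(\mu+b,\lambda),\quad x_4=x(\mu+c,\lambda).
\]
Since $x_1+x_3=x_2+x_4=\psi(\lambda)-\psi(\mu)$, we have
\[
r_{\mu\lambda}=2x_3x_4-2(x_1x_3+x_2x_4)+2x_1x_2=2(x_4-x_1)(x_3-x_2)=2(x_4-x_1)^2 .
\]

Thus $\Sigma\geq0$. Comparing with Step 2, we find that all $r_{\mu\lambda}$ vanish, and that $(L-D_\lambda)^2=0$ for all $\lambda$.

\textbf{Step 4.} The vanishing of the $r_{\mu\lambda}$ is condition (\ref{flat}). In case (b), the symmetry of $\psi$ also gives $x_{\iota b}=x_b$. In both cases, Proposition \ref{rigidity} shows that $x_b$ has a constant value $a_j$ on the active boxes of $\cP_j$.

Let $A=\sum a_jH_j$. By (S3), $D_\lambda$ represents $A$ on $Y_\lambda$. Hence $(L-A)\cdot H$ and $(L-A)^2$ vanish on every $Y_\lambda$. The theorem follows, since $H^{q-2}$ is a linear combination of the classes $[X_\lambda]$.
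\end{proof}

\section{Degeneration of the diagonal}\label{sec degen}

To control torsion and divisibility in $\Pic(Y)$, we need the geometric form of (S4). Fix a regular dominant cocharacter $\rho:\mathbb{G}_m\to T$.

\begin{thrm}[see \cite{BL03}]\label{degeneration}
Let $\mathcal D\subset X\times X\times\mathbb A^1$ be the closure of the set of points $(x,\rho(t)x,t)$ with $t\neq0$. Then $\mathcal D$ is flat over $\mathbb A^1$, and its fibre over $0$ is the reduced union $\bigcup_\lambda X_\lambda\times X^\lambda$.
\end{thrm}

Let $Y$ be a normal projective variety of dimension $n$ with $2n\geq N+2$, and let $f:Y\to X$ be finite with cumbersome image. Consider the variety
\[
\mathcal T=\{(y_1,y_2,h)\in Y\times Y\times G: f(y_1)=hf(y_2)\},
\]
which is a bundle over $Y\times Y$ with fibre $P$. Consider also the map
\[
\Phi:Y\times Y\times G\times G\to X\times X,\qquad(y_1,y_2,g_1,g_2)\mapsto\big(g_1^{-1}f(y_1),g_2^{-1}f(y_2)\big).
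\]
Like (\ref{action}), it is locally trivial with normal irreducible fibre.

Put $K=\CC(G\times G)$. Pull $\mathcal D$ back by $\Phi$ and restrict to the generic point of $G\times G$. This gives a projective scheme $\mathcal S$ over $\mathbb A^1_K$, flat near $t=0$, with the following properties.
\begin{itemize}
\item Its generic fibre is the base change of the generic fibre of $\mathcal T\to G$ along $h=g_1\rho(t)^{-1}g_2^{-1}$.
\item Its fibre $S_0$ over $0$ is the reduced union of the normal integral $K$-schemes $V_\lambda=\Phi^{-1}(X_\lambda\times X^\lambda)_K$, for $N-n\leq|\lambda|\leq n$.
\item If $\lambda-b$ and $\lambda$ both lie in this range, then $V_{\lambda-b}\cap V_\lambda=\Phi^{-1}(X_{\lambda-b}\times X^\lambda)_K$ is a nonempty prime divisor of $V_\lambda$.
\end{itemize}

The next statement is of Fulton--Hansen type, compare \cite{Deb96,Per09}. Using a group action to rule out a branch divisor is a device familiar from connectedness theorems of Mumford and Debarre.

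\begin{prop}\label{connected}
The scheme $Y\times_XY$ is connected.
\end{prop}

\begin{proof}
By Lemma \ref{levels}, $S_0$ is connected. So $E=H^0(S_0,\mathcal O)$ is a finite field extension of $K$. It embeds in each $E_\lambda=H^0(V_\lambda,\mathcal O)$, which is the algebraic closure of $K$ in the function field of $V_\lambda$.

Let $R_\lambda$ and $R^\lambda$ be the stabilizers of $X_\lambda$ and $X^\lambda$ in $G$. The connected group $R_\lambda\times R^\lambda$ acts on $\Phi^{-1}(X_\lambda\times X^\lambda)$, covering right translation on $G\times G$. Hence it preserves each prime divisor of $G\times G$ over which $E_\lambda$ ramifies. A prime divisor over which $E$ ramifies is therefore preserved by all these groups.

These groups generate $G\times G$. Indeed, take $\lambda$ with $|\lambda|=N-n$, and a minimal parabolic subgroup $R\supsetneq B$. Then $RX_\lambda$ is an $R$-stable Schubert variety of dimension $N-n$ or $N-n+1$. So the $R_\lambda$ generate $G$, and in the same way so do the $R^\lambda$.

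Thus $E$ is unramified in codimension one. By purity of the branch locus and the simple connectedness of $G\times G$, we get $E=K$. By semicontinuity, the generic fibre of $\mathcal S$ has $h^0(\mathcal O)=1$. So the generic fibre of $\mathcal T\to G$ is geometrically connected. By Zariski's connectedness theorem, the fibre over the identity is connected too.
\end{proof}

\begin{prop}\label{saturated}
Assume that $f$ is a closed embedding. Then:
\begin{enumerate}
\item every numerically trivial line bundle on $Y$ is trivial;
\item if $A\in\Pic(X)$, $L\in\Pic(Y)$ and $L^{\otimes m}\cong A|_Y$ with $m\geq 1$, then $A$ is divisible by $m$ in $\Pic(X)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $Y'\to Y$ be a connected finite \'etale cover. By Proposition \ref{connected}, $Y'\times_YY'=Y'\times_XY'$ is connected. Its diagonal is open and closed, so the cover has degree one. Hence $\Pic(Y)$ has no torsion. As $Y$ is normal, the numerically trivial line bundles form an extension of a finite group by an abelian variety. Such a group is torsion-free only if it is trivial. This proves (1).

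For (2), write $A=\sum a_jH_j$, and let $M$ be the pullback of $L\boxtimes L^{-1}$ to $\mathcal T$. The $G$-linearization of $A$ gives isomorphisms $h:A_{y_2}\to A_{y_1}$, that is, a nowhere vanishing section $\sigma$ of $M^{\otimes m}$. The $m$-th roots of $\sigma$ form a finite \'etale cover of $\mathcal T$. It has a section over the fibre of $h=1$, which is the diagonal of $Y$. By proper base change it has a section over the henselization of $G$ at $1$, and so over the geometric generic fibre.

Consequently there are a finite extension $F$ of $K(t)$ and a section $s$ of $M$ on $\mathcal S_F$ with $s^m=\sigma$. Choose a discrete valuation ring $\mathcal O$ of $F$ that dominates $K[t]_{(t)}$, with uniformizer $\pi$.

Fix $j$. Lemma \ref{active}, with $p=n$, gives an ideal $\lambda$ and a maximal box $b\in\lambda\cap\cP_j$ such that $m_b=1$ and $N-n<|\lambda|\leq n$. Let $\theta=\prod_i\theta_{\lambda,i}^{a_i}$. This rational section of $A$ is a unit at $w_\lambda P$, hence at the generic points of $X_\lambda$ and $X^\lambda$. Let $\theta_1,\theta_2$ be its pullbacks under the two components of $\Phi$. By the linearization we view them as rational sections of the pullbacks of $A$ from the two copies of $Y$. Since $\theta$ is a $T$-eigenvector,
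\[
\sigma=t^{c}\,\theta_1/\theta_2\qquad\text{for some }c\in\ZZ .
\]

The special fibre of $\mathcal S_{\mathcal O}$ is reduced. Let $W$ be one of its components lying over $V_\lambda$; it is finite \'etale over $V_\lambda$. The local ring of $\mathcal S_{\mathcal O}$ at the generic point of $W$ is a discrete valuation ring with uniformizer $\pi$. Write $s=\pi^ks_0$ with $s_0$ a unit there. Then $\pi^{-km}t^c$ is a unit of $\mathcal O$, so $s_0^m$ and $\theta_1/\theta_2$ agree on $W$ up to a nonzero constant.

The divisor of $\theta_1/\theta_2$ on $V_\lambda$ is therefore divisible by $m$. By (S3), its coefficient along $V_{\lambda-b}\cap V_\lambda$ is $a_jm_b=a_j$. So $m$ divides every $a_j$.
\end{proof}

\section{Proof of the main theorems}\label{sec proof}

We will use the following consequence of the Chevalley formula, valid on any rational homogeneous space. If $Y$ is cumbersome of dimension $n$, then $[Y]\cdot\gamma\neq0$ for every nonzero effective class $\gamma$ of codimension at most $n$. In particular, general linear sections of $Y$ of positive dimension are cumbersome.

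\begin{proof}[Proof of Theorem \ref{thmA}]
We begin with the surjectivity in (1). Choose $p,q\leq n$ with $p+q=N+2$ as follows. If $2n\geq N+3$, Lemma \ref{squares}(1) lets us take $p\in\{n-1,n\}$ such that no separating square has height $p+1$. If $2n=N+2$, take $p=q=n$ and use Lemma \ref{squares}(2).

Let $L\in\Pic(Y)$. Let $Y_1,Y_2$ be the normalizations of general linear sections of $Y$ of dimensions $q,p$. When $p=q=n$, both are the normalization of $Y$. The two maps $Y_1\times_XY_2\to Y$ coincide, so Theorem \ref{pair} applies to the pullbacks of $L$. It gives $A\in\Pic(X)\otimes\QQ$ with
\[
(L-A)\cdot H^{n-1}=(L-A)^2\cdot H^{n-2}=0\qquad\text{on }Y .
\]
On a projective variety, these two equations imply that $L-A$ is numerically trivial \cite[Theorem 9.6.3]{Kle05}.

For the injectivity, suppose that $A\neq0$ is numerically trivial on $Y$. Write $A=A^+-A^-$, where $A^\pm$ is the pullback of an ample class on a product $X^\pm$ of factors of $X$, and $X^+,X^-$ have no factor in common. Let $N^\pm=\dim X^\pm\geq0$. The nef classes $A^+$, $A^-$ and $A^++A^-$ have the same numerical dimension on $Y$. Since $Y$ is cumbersome, this says
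\[
\min(N^+,n)=\min(N^-,n)=\min(N^++N^-,n)>0 .
\]
Hence $N^+,N^-\geq n$, which contradicts $2n>N$. This proves (1).

Now let $Y$ be normal and $L\in\Pic(Y)$. By (1) and Proposition \ref{saturated}(1), $L^{\otimes m}\cong A|_Y$ for some $m\geq1$ and $A\in\Pic(X)$. By Proposition \ref{saturated}(2), $A=mA'$ with $A'\in\Pic(X)$. Then $L-A'$ is numerically trivial, hence trivial. So $\Pic(X)\to\Pic(Y)$ is surjective. It is injective by (1), and (2) follows.

It remains to construct the examples on the special spaces.
\begin{itemize}
\item The tensor product of symplectic forms on $\CC^2$ and $\CC^{2j+2}$ is a nondegenerate symmetric form. Its quadric $Q^{4j+2}$ contains the Segre variety $Y=\PP^1\times\PP^{2j+1}$. There is only one Schubert class of dimension $2j$, so $Y$ is cumbersome.

\item Let $W\subset\CC^{2k}$ be a plane on which the symplectic form is nondegenerate. Then
\[
Z_W=\{U\in\LG(k,2k):U\cap W\neq0\}\cong\PP^1\times\LG(k-1,2k-2).
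\]
For $k=3$ this is a fourfold. It is cumbersome because $\LG(3,6)$ has only one Schubert surface. For $k=4$ it is a sevenfold, which we use below.

\item Let $W\subset\CC^{10}$ be a three-dimensional subspace on which the quadratic form is nondegenerate. Then
\[
Z_W=\{U\in\OG(5,10):U\cap W\neq0\}
\]
is an orbit of $\mathrm{SO}(W)\times\mathrm{SO}(W^\perp)$, isomorphic to the sevenfold $\PP^1\times Q^6$.
\end{itemize}
For the two sevenfolds, specialize $W$ to an isotropic plane in the symplectic case, and to a subspace on which the form has rank one in the orthogonal case. The limit of $Z_W$ is supported on $\{U:U\cap E\neq0\}$ for an isotropic plane $E$. This is the special Schubert variety of codimension $3$. So $[Z_W]$ is a positive multiple of $[X^{(3)}]$, where we denote ideals by their row lengths.

The ideals of size four are $(4)$ and $(3,1)$, and both contain $(3)$. By the Chevalley formula, a general hyperplane section $Y$ of $Z_W$ is cumbersome. It is a smooth sixfold in a tenfold, and it has Picard number two by the Lefschetz hyperplane theorem.
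\end{proof}

The proof of Theorem \ref{thmB} begins with the self-intersection formula, as does Hartshorne's proof of Barth's theorem \cite{Har74}; see also \cite{Lat16}.

\begin{proof}[Proof of Theorem \ref{thmB}]
Write $X=G/P$, and let $H$ be an ample class on $X$. Fix $i-j>0$ and argue by induction on $j$. Thus we may assume that
\begin{equation}\label{induction}
H^{i-l,j-l}(Y)=0\qquad\text{for all }l\geq1 .
\end{equation}
Put $k=i+j$, and let $\alpha\in H^{i,j}(Y)$. The cohomology of $X$ is algebraic, so the Gysin image of $\alpha$ is zero. By the self-intersection formula, $\alpha\cdot[Y]|_Y=0$. Since $Y$ is cumbersome, $[Y]\cdot H^{2n-N-k}=\sum c_w[X_w]$ with all $c_w>0$, where $X_w$ runs over the Schubert varieties of codimension $n-k$. Hence
\begin{equation}\label{sumzero}
\sum_wc_w\int_Y\alpha\cdot\overline\alpha\cdot[X_w]=0 .
\end{equation}

Let $\pi:\widetilde X_w\to X_w$ be a Bott--Samelson resolution; its cohomology is algebraic. The variety
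\[
\mathcal V=\{(y,z,g)\in Y\times\widetilde X_w\times G:y=g\pi(z)\}
\]
is a bundle over $Y\times\widetilde X_w$ with fibre $P$, pulled back from the simply connected space $X\times X$. For $b>0$, all weights of $H^b(P,\QQ)$ exceed $b$. The Leray spectral sequence respects mixed Hodge structures \cite{Sai90}, so the lowest weight part $W_aH^a(\mathcal V)$ comes from $H^a(Y\times\widetilde X_w)$.

Over a dense open subset of $G$, the fibres $F$ of $\mathcal V$ are smooth and projective of pure dimension $k$. By the global invariant cycle theorem \cite{Del71}, the monodromy invariants in $H^a(F)$ are the image of $W_aH^a(\mathcal V)$, hence of $H^a(Y\times\widetilde X_w)$. By (\ref{induction}) and the K\"unneth formula, there is no nonzero invariant class of type $(i-1,j-1)$.

Choose an ample class $\omega$ on $Y\times\widetilde X_w$, and write $\alpha|_F=\alpha_0+\omega\cdot\alpha_1$ with $\alpha_0$ primitive. This decomposition commutes with monodromy. So $\alpha_1$ is invariant of type $(i-1,j-1)$, and it vanishes. Thus $\alpha|_F$ is primitive, and the Hodge--Riemann relations give
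\[
\epsilon\int_Y\alpha\cdot\overline\alpha\cdot[X_w]=\epsilon\int_F\alpha\cdot\overline\alpha\geq0,\qquad\epsilon=\sqrt{-1}^{\,i-j}(-1)^{k(k-1)/2}.
\]

By (\ref{sumzero}), all these integrals vanish. Since $H^{n-k}$ is a linear combination of the $[X_w]$, we obtain $\int_Y\alpha\cdot\overline\alpha\cdot H^{n-k}=0$. By (\ref{induction}), $\alpha$ is primitive on $Y$ as well. The Hodge--Riemann relations on $Y$ now give $\alpha=0$.
\end{proof}

\end{document}
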